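\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathsf M}
\newcommand{\Law}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
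\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Uniform-in-Time Limit Theorems\\ for Sequential Interacting Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of diffusions on the torus in which each
particle is driven by the empirical measure of the earlier ones. No smallness
or convexity is assumed. We prove that the mean-field limit holds uniformly in
time, with exponential concentration, if and only if a two-time McKean--Vlasov
equation has a Liouville property. The size of the error is then governed by a
spectral number \(\Lambda\). For \(\Lambda<1/2\), a central limit theorem holds
uniformly in time, and its limit sums the logarithmic hierarchy of Wang and
Zhao. For \(1/2\le\Lambda<1\), the exact rate is \(N^{\Lambda-1+o(1)}\), and
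under a nondegeneracy condition we identify the logarithmic correction and the
Gaussian limit. For \(\Lambda>1\), uniform-in-time propagation of chaos fails
for some independent initial data with converging laws, and has no algebraic
rate for i.i.d.\ data. This can happen although the McKean--Vlasov equation is
globally exponentially stable. We verify the Liouville property for
\(H\)-stable kernels of any strength and locate both thresholds for the noisy
Kuramoto--Sakaguchi model.
\end{abstract}

\section{Introduction and main results}

A particle approximation of a McKean--Vlasov equation can be used to compute
equilibria only if its error is controlled for all times. For exchangeable
systems, such control is inherited from the stability of the limit equation.
This principle gives uniform-in-time propagation of chaos at the optimal rate
and uniform-in-time central limit theorems; see
\cite{DT,LL,BD,BS}. We ask what replaces it when the particles are generated
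one after another.

The model is the sequential system of Du, Jiang and Li~\cite{DJL}, posed on
\(\T^d=(\R/2\pi\mathbb Z)^d\):
\begin{equation}\label{eq:sde}
\dd X_t^i=(b+K\mu_t^{i-1})(X_t^i)\dd t+\dd B_t^i,
\qquad
\mu_t^i:=\frac1i\sum_{j\le i}\delta_{X_t^j},
\qquad i\ge1 .
\end{equation}
Here \(\mu^0:=0\), \(K\nu(x):=\int K(x,y)\,\nu(\mathrm dy)\), and the \(B^i\)
are independent Brownian motions. On bounded time intervals \(\mu^N\) converges
to the solution of
\begin{equation}\label{eq:mv}
\partial_t\bar\rho=\tfrac12\Delta\bar\rho
-\nabla\cdot\bigl((b+K\bar\rho)\bar\rho\bigr).
\end{equation}
Working on \(\R^d\) with a fixed horizon, Wang and Zhao proved that the error
has order \(N^{-1/2}\) \cite{WZ1}. They then showed that its Gaussian limit
solves an infinite logarithmic hierarchy, which differs from the exchangeable
fluctuation equation \cite{WZ2}.

Over long times the ordering of the particles has much stronger effects. It can
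change the exponent \(1/2\), and it can destroy the law of large numbers. We
give an exact criterion for uniform-in-time concentration, compute the
exponent, and identify the limit laws.

\begin{assumptionA}
The following conditions are in force in all statements.
\begin{enumerate}
\item \(b\in C^\infty(\T^d;\R^d)\) and \(K\in C^\infty(\T^d\times\T^d;\R^d)\).
\item The initial data are \emph{admissible}: the \(X_0^i\) are independent of
each other and of the Brownian motions, and \(\Law(X_0^i)\) converges weakly to
a probability measure \(\bar\rho_0\).
\end{enumerate}
\end{assumptionA}

Fix \(\beta>d/2+2\). We write \(\|\cdot\|\) for the norm of
\(H:=H^{-\beta}(\T^d)\), and \(H_0\) for the subspace of distributions with
zero mass. We also fix a stationary probability solution \(\rho_*\) of
\eqref{eq:mv}. One exists by Schauder's theorem, and it is smooth and positive.
The invariant law of \((X^1,\dots,X^N)\) is denoted by \(\pi_N\). We say that
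\emph{propagation of chaos holds uniformly in time} if
\(\sup_{t\ge0}\E\|\mu_t^N-\bar\rho_t\|\to0\) for all admissible data.

\paragraph{Derivation of the two-time equation.}
The empirical measures satisfy
\(\mu^i-\mu^{i-1}=i^{-1}(\delta_{X^i}-\mu^{i-1})\). Given the whole paths of
its predecessors, \(X^i\) is a diffusion with a prescribed drift. Put
\(s=\log i\), and let \(\nu(s,t)\) stand for \(\mu^i_t\) and \(\rho(s,t)\) for
the conditional law of \(X_t^i\). Neglecting the sampling noise gives
\begin{equation}\label{eq:two-time}
\partial_t\rho=\tfrac12\Delta\rho-\nabla\cdot\bigl((b+K\nu)\rho\bigr),
\qquad
\partial_s\nu=\rho-\nu .
\end{equation}
The solutions that do not depend on \(s\) are the solutions of \eqref{eq:mv}.

To linearize \eqref{eq:two-time}, set
\[
L:=\tfrac12\Delta+(b+K\rho_*)\cdot\nabla,
\qquad
\B_\rho\eta:=-\nabla\cdot(\rho\,K\eta),
\]
and let \(\bar S_{t,r}\) be the Fokker--Planck propagator with drift
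\(b+K\bar\rho_t\). To first order, a perturbation \(m\) of \(\nu\) changes
\(\rho\) by
\begin{equation}\label{eq:G}
(\G m)_t:=\int_{r\le t}\bar S_{t,r}\B_{\bar\rho_r}m_r\dd r ,
\end{equation}
so that \(\partial_sm=(\G-\Id)m\). At equilibrium, \(\G\) is a convolution in
time with symbol
\[
G(z):=(z-L^*)^{-1}\B_{\rho_*},
\]
a compact operator on the complexification of \(H_0\). We define
\begin{equation}\label{eq:Lambda}
\Lambda:=\max\bigl\{\re\lambda:\ \lambda\in\spec G(\ii\omega),\ \omega\in\R\bigr\}
\in[0,\infty).
\end{equation}

This number also controls the hierarchy of \cite{WZ2}. Let \(\bar X\) be the
McKean--Vlasov diffusion, let \(\bar\xi_t:=\delta_{\bar X_t}-\bar\rho_t\), and
let \((W(u))_{0\le u\le1}\) be a path-valued Wiener process with the covariance
of \(\bar\xi\). With \(h_n(u)=\log^n(1/u)/n!\), the mild form of the hierarchy
is \(Y^n=\int_0^1h_n\dd W+\G Y^{n+1}\). Iteration gives
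\(Y^0=\int_0^1u^{-\G}\dd W(u)\). Accordingly, we denote by \(Y\) the centered
Gaussian process with
\begin{equation}\label{eq:Y}
\E\langle Y_t,\varphi\rangle\langle Y_r,\psi\rangle
=\int_0^1\E\,\langle(u^{-\G}\bar\xi)_t,\varphi\rangle
\langle(u^{-\G}\bar\xi)_r,\psi\rangle\dd u .
\end{equation}
On a bounded time interval \(\G\) has spectrum \(\{0\}\), and this integral is
always finite. On an unbounded interval \(u^{-\G}\) has size about
\(u^{-\Lambda}\). It ceases to be square integrable at \(\Lambda=1/2\), and
integrable at \(\Lambda=1\).

\begin{definition}[Liouville property]
An \emph{entire solution} is a pair of continuous maps
\(\rho,\nu:\R^2\to\mathcal P(\T^d)\) satisfying \eqref{eq:two-time} in the
sense of distributions. The \emph{Liouville property} holds if
\(\rho=\nu\equiv\rho_*\) is the only entire solution.
\end{definition}

\begin{theorem}[Law of large numbers]\label{thm:lln}
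The following are equivalent.
\begin{enumerate}
\item[(a)] The Liouville property holds.
\item[(b)] For all admissible data and all \(\eps>0\),
\[
\limsup_{N\to\infty}\frac1N\log\sup_{t\ge0}
\PP\bigl(\|\mu_t^N-\bar\rho_t\|>\eps\bigr)<0 .
\]
\item[(c)] For all \(\eps>0\),
\(\limsup_NN^{-1}\log\pi_N(\|\mu^N-\rho_*\|>\eps)<0\).
\end{enumerate}
If \(\Lambda>1\), there are admissible data with \(\bar\rho_0=\rho_*\) such that
\begin{equation}\label{eq:failure}
\limsup_{N\to\infty}\ \sup_{t\ge0}\E\|\mu_t^N-\rho_*\|>0 .
\end{equation}
In particular, the Liouville property implies \(\Lambda\le1\).
\end{theorem}

For distribution-valued processes, we write \(V^N\approx Z^N\) if their
finite-dimensional laws merge uniformly in time. This means that, for all
smooth real \(\varphi_1,\dots,\varphi_l\),
\[
\sup_{t_1,\dots,t_l}
\Bigl|\E e^{\ii\sum_a\langle V^N_{t_a},\varphi_a\rangle}
-\E e^{\ii\sum_a\langle Z^N_{t_a},\varphi_a\rangle}\Bigr|\longrightarrow0 .
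\]

\begin{theorem}[Exact rate]\label{thm:rate}
Let the initial positions be i.i.d., and set
\(e_N:=\sup_{t\ge0}(\E\|\mu_t^N-\bar\rho_t\|^2)^{1/2}\).
\begin{enumerate}
\item[(i)] If the Liouville property holds and \(\Lambda<1/2\), then
\(e_N\asymp N^{-1/2}\) and \(\sqrt N(\mu^N-\bar\rho)\approx Y\).
\item[(ii)] If the Liouville property holds and \(1/2\le\Lambda<1\), then
\(e_N=N^{\Lambda-1+o(1)}\).
\item[(iii)] If \(\Lambda\ge1\) and \(\bar\rho_t\to\rho_*\), then
\(\limsup_NN^\delta e_N=\infty\) for every \(\delta>0\).
\end{enumerate}
The same statements hold for the stationary system, with
\(\bar\rho_t\equiv\rho_*\).
\end{theorem}

To identify the limit in case (ii), we need the maximum in \eqref{eq:Lambda} to
be nondegenerate. Let \(\Omega\) be the set of frequencies at which it is
attained.

\begin{assumptionB}
For each \(\omega\in\Omega\), the operator \(G(\ii\omega)\) has exactly one
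eigenvalue with real part \(\Lambda\). Its Riesz projection, continued to
\(\omega'\) near \(\omega\), satisfies
\(G(\ii\omega')P(\omega')=\lambda(\omega')P(\omega')\) for a scalar
\(\lambda(\omega')\), and \(a_\omega:=-\re\lambda''(\omega)>0\).
\end{assumptionB}

\begin{theorem}[Anomalous fluctuations]\label{thm:anomalous}
Suppose that the Liouville property and Assumption~B hold, and that
\(1/2\le\Lambda<1\). Set
\[
\begin{array}{lll}
\sigma_N:=N^{\Lambda-1}(\log N)^{-1/4},&\quad\Psi(x):=e^{-x},
&\quad\text{if }\Lambda>1/2,\\[1mm]
\sigma_N:=N^{-1/2}(\log N)^{1/4},&\quad\Psi(x):=\int_0^1v^{-1/2}e^{-x/v}\dd v,
&\quad\text{if }\Lambda=1/2.
\end{array}
\]
Then \(\Omega\) is finite, and the stationary system satisfies
\(\sigma_N^{-1}(\mu^N-\E\mu^N)\approx Z^N\), where \(Z^N\) is the centered
stationary Gaussian process with
\begin{equation}\label{eq:Z}
\E\langle Z^N_\tau,\varphi\rangle\langle Z^N_0,\psi\rangle
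=\sum_{\omega\in\Omega}e^{\ii\omega\tau}\,
\Psi\Bigl(\frac{\tau^2}{4a_\omega\log N}\Bigr)\,\Sigma_\omega(\varphi,\psi).
\end{equation}
The nonnegative Hermitian forms \(\Sigma_\omega\) do not depend on \(N\), and
\(\Sigma_\omega(\varphi,\varphi)=0\) if and only if \(\varphi\) annihilates the
range of \(P(\omega)\).
\end{theorem}

Thus, from \(\Lambda=1/2\) on, the fluctuations collapse onto finitely many
modes. These modes oscillate at the frequencies in \(\Omega\) and decorrelate
only on the time scale \(\sqrt{\log N}\).

The last theorem verifies the hypotheses far from the perturbative regime.

\begin{theorem}[Convolution kernels]\label{thm:convolution}
Let \(b=0\) and \(K(x,y)=\sum_{k\in\mathbb Z^d}K_ke^{\ii k\cdot(x-y)}\), and
let \(\rho_*\) be uniform. For \(k\ne0\), set
\[
g_k:=-\frac{2\ii\,k\cdot K_k}{|k|^2},
\qquad
\Lambda_k:=\frac{|g_k|+\re g_k}2 .
\]
Then \(\Lambda=\max_k\Lambda_k\), and the Liouville property holds if
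\(\frac12\sum_{k\ne0}\Lambda_k\le1\).
\end{theorem}

For example, let the kernel be \(-\nabla w\) plus a divergence-free field,
where \(w\) has nonnegative Fourier coefficients (that is, \(w\) is
\(H\)-stable). Then all \(\Lambda_k\) vanish, so the uniform-in-time central
limit theorem holds at every interaction strength. For a single pair of modes,
the condition in Theorem~\ref{thm:convolution} is also necessary.

\begin{corollary}[Kuramoto--Sakaguchi model]\label{cor:KS}
Let \(d=1\), \(b=0\) and \(K(x,y)=-\kappa\sin(x-y+\alpha)\), with \(\kappa>0\)
and \(|\alpha|<\pi\). Then \(\Lambda=\kappa\cos^2(\alpha/2)\), and propagation
of chaos holds uniformly in time if and only if \(\Lambda\le1\). The stationary
fluctuations are asymptotically Gaussian, of size
\[
N^{-1/2}\ \ (\Lambda<\tfrac12),\qquad
N^{-1/2}(\log N)^{1/4}\ \ (\Lambda=\tfrac12),\qquad
N^{\Lambda-1}(\log N)^{-1/4}\ \ (\tfrac12<\Lambda<1).
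\]
On the other hand, if \(\kappa\cos\alpha<1\), then all solutions of
\eqref{eq:mv} converge to \(\rho_*\) exponentially fast, uniformly in
\(\bar\rho_0\).
\end{corollary}

\begin{remark}
The data constructed for \eqref{eq:failure} are only asymptotically identically
distributed. For exactly i.i.d.\ data and \(\Lambda>1\), we exclude every
algebraic rate, but we do not prove that \(e_N\) stays away from zero. We do
not treat singular kernels or noncompact state spaces.
\end{remark}

\paragraph{Comparison with the exchangeable system.}
If \eqref{eq:mv} converges to \(\rho_*\) uniformly in the initial law, then the
exchangeable system satisfies (b): one restarts the finite-time concentration
estimate at regular intervals. Corollary~\ref{cor:KS} shows that this
implication is false for \eqref{eq:sde}. For \(K=-\kappa\cos(x-y)\), the limit
equation is globally exponentially stable for every \(\kappa\), while the
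sequential approximation fails for \(\kappa>2\). For the classical Kuramoto
model, \(\alpha=0\), the rate \(N^{-1/2}\) is lost at \(\kappa=1/2\), which is
half of the synchronization threshold. The reason is that a neutral mode of
\eqref{eq:mv} requires \(G(\ii\omega)\) to have the eigenvalue \(1\). A neutral
mode of \eqref{eq:two-time} requires only an eigenvalue with real part \(1\).

\paragraph{Related literature.}
The closest long-time result is \cite[Theorem~2.2]{DJL}. It gives a Wasserstein
rate on \(\R^d\), for general step sizes, under dissipativity and a
weak-interaction condition. The results of \cite{WZ1,WZ2} and the central limit
theorem of Shkolnikov and Yeung~\cite{SY} for column-balanced matrices concern
a fixed horizon. Lu\c con and Stannat~\cite{LS} found another change of
fluctuation scale, which is caused by singular spatial weights and occurs at
finite times. For exchangeable particles, the \(H\)-stable and divergence-free
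classes were treated by Delarue and Tse~\cite{DT}.

Several of our ideas have classical counterparts. The comparison of a recursion
with a flow in logarithmic time is the ODE method of stochastic approximation
\cite{Ben}, which was applied to self-interacting diffusions in \cite{BLR}.
Interacting Markov chain Monte Carlo \cite{DD} has a similar triangular
structure in discrete time. A threshold at \(1/2\) is well known for P\'olya
urns \cite{AK,Jan}, and Theorem~\ref{thm:rate}(iii) is related to Pemantle's
nonconvergence theorem \cite{Pem}. In contrast with finite urns, the linearized
operator here has continuous spectrum. This produces the powers of \(\log N\),
and it makes the limit Gaussian even when the first few particles dominate.
Amplification of noise along a directed system is known in physics as
convective instability \cite{Dei,ZFGL}.

\paragraph{Proof strategy.}
We regard \eqref{eq:sde} as a stochastic approximation whose state is a whole
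path of measures. Compactness turns the Liouville property into uniform
attraction, and a martingale inequality then gives concentration. Conversely,
steering a small fraction of the particles makes the system follow any entire
solution, at a small entropy cost. Concentration allows us to absorb the
nonlinearity, so that the upper rate follows from a bound on \(e^{s\G}\). For
the lower bounds we resample all but the first \(n\) particles and test the
difference at a critical frequency. The limit laws follow from martingale and
cumulant arguments together with Laplace's method. Finally, we prove the
Liouville property through an entropy inequality in divergence form in the
\((s,t)\) plane.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the response, mixing and propagator
estimates. Theorem~\ref{thm:lln} is proved in Section~\ref{sec:lln}.
Section~\ref{sec:rates} gives the upper and lower rates, and
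Section~\ref{sec:limits} completes the proofs of Theorems~\ref{thm:rate}
and~\ref{thm:anomalous}. Section~\ref{sec:conv} treats convolution kernels.

\section{Preliminaries}\label{sec:prelim}

In this section, we write the system as a linear recursion with a martingale
input and a quadratic remainder. We then estimate its propagator and the time
correlations of its terms.

\subsection{Notation}

We work in two settings. In the \emph{initial-value setting}, time runs over
\(J=[0,\infty)\). In the \emph{stationary setting}, \(J=\R\) and
\(\bar\rho_t\equiv\rho_*\). Integrals over \(r\le t\) are restricted to \(J\).
Constants \(c,C>0\) never depend on time or on particle labels, unless this is
indicated. The set \(\mathcal P(\T^d)\) is compact in \(H^{2-\beta}\), where
the norm induces the weak topology. For a process \(Z\) and a path \(m\), set
\[
\|Z\|_p:=\sup_{t\in J}\|Z_t\|_{L^p(\PP;H)},
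\qquad
\M_t(m):=\int_{r\le t}e^{-c_0(t-r)}\|m_r\|\dd r ,
\]
with \(c_0\) as in \eqref{eq:decay} below. Pairings are bilinear, \(A'\) is the
transpose of \(A\), and covariances are conjugate-linear in the second entry.

An \emph{observable} is a finite measure \(k\) on \(J\) with values in the dual
of \(H_0\). We write \(Z(k):=\int\langle Z_t,k(\mathrm dt)\rangle\), and
\(|k|_p\) denotes the \(\ell^p\) norm of the total variations of \(k\) on the
intervals \([n,n+1)\). If the covariance form of \(Z_t\) and \(Z_r\) has norm
at most \(f(|t-r|)\), with \(f\) nonincreasing, then Young's inequality gives
\begin{equation}\label{eq:young}
\Var Z(k)\le C|k|_2^2\sum_{n\ge0}f(n).
\end{equation}

\subsection{The response map and the recursion}

Let \(\nu\) be a continuous path in a fixed large ball of \(H\), and let
\(S^\nu_{t,r}\) be the Fokker--Planck propagator with drift \(b+K\nu_t\). All
spatial derivatives of this drift are bounded, uniformly in \(\nu\) and \(t\).
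By standard parabolic estimates, the transition densities over a unit time are
uniformly smooth and bounded below. Doeblin's argument and smoothing then give
\(c_0>0\) such that, for \(\eta\) of zero mass,
\begin{equation}\label{eq:decay}
\|S^\nu_{t,r}\eta\|_{\mathsf E}\le Ce^{-2c_0(t-r)}\|\eta\|_{\mathsf E},
\qquad \mathsf E\in\{\mathrm{TV},\,H^{1-\beta},\,H^{-\beta}\}.
\end{equation}
Define \(\Phi(\nu)_t:=S^\nu_{t,0}\bar\rho_0\) in the initial-value setting, and
\(\Phi(\nu)_t:=\lim_{r\to-\infty}S^\nu_{t,r}\rho_*\) in the stationary setting.
Then \(\Phi(\nu)_t\) is a probability measure that depends only on
\((\nu_r)_{r\le t}\), and \(\Phi(\bar\rho)=\bar\rho\). Set
\[
R(m):=\Phi(\bar\rho+m)-\bar\rho-\G m .
\]

\begin{lemma}\label{lem:response}
We have \(R(0)=0\) and
\begin{align}
\|\Phi(\nu)_t-\Phi(\hat\nu)_t\|_{H^{1-\beta}}
&\le C\int_{r\le t}e^{-2c_0(t-r)}\|\nu_r-\hat\nu_r\|\dd r,\label{eq:lip}\\
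\|R(m)_t-R(\hat m)_t\|
&\le C\bigl(\M_t(m)+\M_t(\hat m)\bigr)\M_t(m-\hat m).\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
Since \(K\) is smooth and \(\beta>d/2+2\),
\[
\|\B_\rho\eta\|_{H^{1-\beta}}\le C\|\rho\|_{\rm TV}\|\eta\|,
\qquad
\|\B_\rho\eta\|\le C\|\rho\|_{H^{1-\beta}}\|\eta\|.
\]
Duhamel's formula gives
\(\Phi(\nu)_t-\Phi(\hat\nu)_t
=\int_{r\le t}S^{\hat\nu}_{t,r}\B_{\Phi(\nu)_r}(\nu_r-\hat\nu_r)\dd r\),
which proves \eqref{eq:lip}. With \(\hat\nu=\bar\rho\), it also gives
\(R(m)_t=\int_{r\le t}\bar S_{t,r}\B_{\Phi(\bar\rho+m)_r-\bar\rho_r}m_r\dd r\).
Hence the left side of \eqref{eq:quad} is at most
\[
C\int_{r\le t}e^{-2c_0(t-r)}
\bigl(\M_r(m-\hat m)\|m_r\|+\M_r(\hat m)\|m_r-\hat m_r\|\bigr)\dd r .
\]
We conclude by using \(\M_r\le e^{c_0(t-r)}\M_t\).
\end{proof}

The next lemma shows that the system mixes in time \(O(\log N)\), however
strong the interaction is.

\begin{lemma}\label{lem:mixing}
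For every initial law,
\(\|\Law(X_t^1,\dots,X_t^N)-\pi_N\|_{\rm TV}\le CN^Ce^{-ct}\).
\end{lemma}

\begin{proof}
We couple two copies over a unit time interval, one label after another. If the
two copies of particle \(i\) start at the same point, we couple their
conditional path laws maximally. By Girsanov's theorem and Pinsker's
inequality, the paths then differ with conditional probability at most \(C\)
times the fraction of predecessors whose paths differ. If they start at
different points, we couple their endpoints maximally. The endpoints then agree
with probability at least some \(c_1>0\).

Let \(x_i\), \(x_i'\) and \(y_i\) be the probabilities that the starting
points, the endpoints and the paths differ. With
\((Ay)_i:=(i-1)^{-1}\sum_{j<i}y_j\) and \((Ay)_1:=0\), we have
\[
y\le x+CAy,\qquad x'\le(1-c_1)x+CAy .
\]
For the norm \(\max_{i\le N}i^{-p}|x_i|\), the operator \(A\) has norm at most
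\(2/(p+1)\). If \(p\) is large, the norm of \(x'\) is therefore at most
\(1-c_1/2\) times that of \(x\). After \(n\) steps, the two copies differ with
probability at most \(N^{p+1}(1-c_1/2)^n\).
\end{proof}

The stationary system is constructed recursively. Given the paths of its
predecessors on \(\R\), the particle \(X^i\) is the diffusion with drift
\(b+K\mu^{i-1}_t\) and marginals \(\Phi(\mu^{i-1})_t\). This solution of
\eqref{eq:sde} is invariant under time shifts, so its marginals are the
\(\pi_N\).

Let \(\F_i\) be generated by the entire paths of \(X^1,\dots,X^i\), and set
\[
m^i:=\mu^i-\bar\rho,\qquad
\xi^i_t:=\delta_{X^i_t}-\Law(X_t^i\mid\F_{i-1}),\qquad
U_{N,i}:=\prod_{j=i}^{N-1}\Bigl(\Id+\frac{\G}j\Bigr).
\]
The \(\xi^i\) are bounded martingale differences in \(i\). Put
\(R^1:=\Phi(0)-\bar\rho\) and \(R^i:=R(m^{i-1})\) for \(i\ge2\). For i.i.d.\
data and for the stationary system,
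\(\Law(X^i_t\mid\F_{i-1})=\Phi(\mu^{i-1})_t\). Hence
\(im^i=(i-1)m^{i-1}+\G m^{i-1}+\xi^i+R^i\) for \(i\ge2\), and
\begin{equation}\label{eq:recursion}
Nm^N=U_{N,n}(nm^n)+\sum_{n<i\le N}U_{N,i}(\xi^i+R^i),\qquad 0\le n\le N,
\end{equation}
where the first term is absent if \(n=0\).

\subsection{The propagator and time correlations}

\begin{lemma}\label{lem:propagator}
Let \(\ell>\Lambda\).
\begin{enumerate}
\item[(i)] In the stationary setting, \(e^{s\G}-\Id\) is convolution with a
kernel \(\mathsf k_s\) supported on \([0,\infty)\). For some
\(\gamma\in(0,c_0)\),
\(\int_0^\infty e^{\gamma t}\|\mathsf k_s(t)\|\dd t\le Ce^{\ell s}\) for all
\(s\ge0\). The same holds for \(U_{N,i}-\Id\), with \(s=\log(N/i)\).
\item[(ii)] In either setting, suppose that \(\bar\rho_t\to\rho_*\). As
operators for \(\|\cdot\|_p\), \(1\le p\le\infty\),
\[
\|e^{s\G}\|\le Ce^{\ell s},\qquad
U_{N,i}=\bigl(\Id+O(1/i)\bigr)(N/i)^{\G},\qquad
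\|U_{N,i}\|\le C(N/i)^\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have \((\Id+\G/j)e^{-\G/j}=\Id+O(j^{-2})\), and all factors commute. It is
therefore enough to treat \(e^{s\G}\). We use twice the fact that
\(\|e^{sA}\|\le Ce^{\ell's}\) implies
\(\|e^{s(A+E)}\|\le Ce^{(\ell'+C\|E\|)s}\). Fix
\(\Lambda<\ell'<\ell''<\ell\).

(i) On \(\re z\ge-c_0\), the symbol \(G\) is Lipschitz by \eqref{eq:decay}.
Moreover, \(\|G(z)\|\le C/(1+|z|)\) there, because
\(zG(z)=\B_{\rho_*}+(z-L^*)^{-1}L^*\B_{\rho_*}\) and \(\B_{\rho_*}\) is
smoothing. The set \(\{G(\ii\omega):\omega\in\R\}\cup\{0\}\) is thus norm
compact. By holomorphic functional calculus,
\(\|e^{sG(\ii\omega)}\|\le Ce^{\ell's}\) uniformly in \(\omega\). For small
\(\gamma\), it follows that \(\|e^{sG(z)}\|\le Ce^{\ell s}\) on
\(\re z=-2\gamma\). On this line,
\[
\|e^{sG(z)}-\Id-sG(z)\|
=\Bigl\|G(z)^2\int_0^s(s-r)e^{rG(z)}\dd r\Bigr\|
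\le\frac{Ce^{\ell s}}{1+|z|^2}.
\]
By Laplace inversion, the kernel of \(e^{s\G}-\Id-s\G\) is bounded by
\(Ce^{\ell s-2\gamma t}\). The kernel of \(s\G\) is bounded by
\(Cse^{-2c_0t}\). This proves (i), and also (ii) in the stationary setting.

(ii) Split \([0,\infty)\) at a time \(T\). Then \(\G\) is block lower
triangular. Its kernel is bounded by \(Ce^{-2c_0(t-r)}\). By Duhamel's formula,
this kernel differs from the stationary one by at most
\(C\sup_{u\ge r}\|\bar\rho_u-\rho_*\|_{H^{1-\beta}}\). For large \(T\), the
block on \([T,\infty)\) is therefore a small perturbation of the stationary
operator, and its exponential is \(O(e^{\ell''s})\). The \(n\)-th power of the
block on \([0,T)\) has norm at most \((CT)^n/n!\), so its exponential is also
\(O(e^{\ell''s})\). Variation of constants bounds the off-diagonal block of
\(e^{s\G}\) by \(Cse^{\ell''s}\).
\end{proof}

\begin{lemma}\label{lem:corr}
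Consider i.i.d.\ data or the stationary system, and let \(k\) be an observable.
\begin{enumerate}
\item[(i)] For real \(k\) and integers \(p\ge2\), the \(p\)-th cumulant of
\(\xi^i(k)\) given \(\F_{i-1}\) is bounded by \(C_p|k|_p^p\). The \(p\)-th
cumulant of \(m^n(k)\) is bounded by \(C_{p,n}|k|_p^p\).
\item[(ii)] For \(i\ge2\),
\[
\E\Bigl|\E\bigl[|\xi^i(k)|^2\mid\F_{i-1}\bigr]-\E|\bar\xi(k)|^2\Bigr|
\le C\|m^{i-1}\|_1^{1/2}|k|_2^2 .
\]
\item[(iii)] In the stationary setting, let \(Z\) be one of \(m^N\), \(R^N\),
\(R^N-\E[R^N\mid\F_n]\) and \(U_{N,i}\xi^i\), where \(n,i\le N\). Then
\(\Var Z(k)\le C\log(eN)\,(\|Z\|_2^2+N^{-10})\,|k|_2^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider bounded functions of the relevant Markov process at \(p\) times,
and split the times at their largest gap \(\tau\). If the two groups were
independent, the joint cumulant would vanish. Making them independent changes
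each mixed moment by \(O(e^{-c\tau})\), by \eqref{eq:decay} or by
Lemma~\ref{lem:mixing}. The joint cumulant therefore decays exponentially in
the diameter of the set of times. We sum over unit intervals and apply
H\"older's inequality.

(ii) Put \(\nu=\mu^{i-1}\) and \(\rho=\Phi(\nu)\). For \(r\le t\) and real
\(\varphi,\psi\) in the unit ball of \(H^\beta\), the conditional covariance of
\(\varphi(X^i_t)\) and \(\psi(X_r^i)\) is
\(\langle S^\nu_{t,r}[(\psi-\langle\rho_r,\psi\rangle)\rho_r],\varphi\rangle\).
By Duhamel's formula and \eqref{eq:lip}, it differs from the corresponding
covariance for \(\bar X\) by at most \(C(\M_t(m^{i-1})+\M_r(m^{i-1}))\). Both
covariances are \(O(e^{-2c_0(t-r)})\). The expected absolute difference is thus
at most \(C\|m^{i-1}\|_1^{1/2}e^{-c_0(t-r)}\), and we sum as in
\eqref{eq:young}.

(iii) By \eqref{eq:young}, it suffices to bound the covariance at lag \(t>0\)
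by \(\min(\|Z\|_2^2,CN^Ce^{-ct})\). The first bound is the Cauchy--Schwarz
inequality. For \(U_{N,i}\xi^i\), the second follows from \eqref{eq:decay} and
Lemma~\ref{lem:propagator}(i). Up to an error \(Ce^{-c_0t}\), the variables
\(m^N_t\) and \(R^N_t\) are bounded functions of the first \(N\) paths on
\([t/2,t]\). By Lemma~\ref{lem:mixing}, their covariance with any bounded
function of these paths on \((-\infty,0]\) is \(O(N^Ce^{-ct})\). This covers
the first two cases. In the third case, \(Z_0\) is such a function by
causality, and \(\Cov(Z_t,Z_0)=\Cov(R^N_t,Z_0)\).
\end{proof}

\section{The uniform-in-time law of large numbers}\label{sec:lln}

In this section, we prove Theorem~\ref{thm:lln}. We first derive concentration
from the Liouville property. We then show that the particles can be made to
follow a given solution of \eqref{eq:two-time}, and use this for the converse
and for \eqref{eq:failure}.

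\subsection{Attraction and concentration}

By \eqref{eq:lip}, the equation \(\partial_s\nu=\Phi(\nu)-\nu\) is well posed
for \(s\ge0\) in the space of continuous probability-valued paths. Its integral
form is
\begin{equation}\label{eq:flow}
\nu(s)=e^{-s}\nu(0)+\int_0^se^{r-s}\Phi(\nu(r))\dd r .
\end{equation}

\begin{lemma}\label{lem:attraction}
Assume the Liouville property. In the initial-value setting,
\(\bar\rho_t\to\rho_*\). Moreover,
\(\sup_{t\ge0}\|\nu(s,t)-\bar\rho_t\|\to0\) as \(s\to\infty\), uniformly over
all solutions of \eqref{eq:flow}.
\end{lemma}

\begin{proof}
Take solutions \(\nu_n\) and points \((s_n,t_n)\) with \(s_n\to\infty\).
Suppose first that \(t_n\to\infty\). The maps \(\rho_n=\Phi(\nu_n)\) are
uniformly Lipschitz into \(H\): in \(t\) by the Fokker--Planck equation, and in
\(s\) by \eqref{eq:lip}. Along a subsequence, their translates by \((s_n,t_n)\)
converge locally uniformly. By \eqref{eq:flow}, so do the translates of
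\(\nu_n\). The limit is an entire solution, so \(\nu_n(s_n,t_n)\to\rho_*\).
Applied to the constant solution \(\nu(s)=\bar\rho\), this also gives
\(\bar\rho_t\to\rho_*\).

It remains to consider bounded \(t_n\). For large \(A\), the map \(\Phi\) has
Lipschitz constant at most \(1/2\) for the norm \(\sup_te^{-At}\|\nu_t\|\).
Thus \(\|\nu(s,t)-\bar\rho_t\|\le Ce^{At-s/2}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}, \textup{(a)}\(\Rightarrow\)\textup{(b)}\(\Rightarrow\)\textup{(c)}]
Choose \(S\) such that the supremum in Lemma~\ref{lem:attraction} is at most
\(\eps/2\) for \(s\ge S\). Let \(n=\lfloor e^{-S}N\rfloor\), and let \(\nu\)
solve \eqref{eq:flow} with \(\nu(0)=\mu^n\). We have
\[
\mu^i-\mu^{i-1}=\frac1i\bigl(\Phi(\mu^{i-1})-\mu^{i-1}+\xi^i+\zeta^i\bigr),
\qquad
\sup_t\|\zeta_t^i\|\le C\|\Law(X_0^i)-\bar\rho_0\|\to0 .
\]
Fix \(t\), and consider the Hilbert seminorm
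\(\|Z\|_{(t)}^2:=\|Z_t\|^2+\int_0^te^{-c_0(t-r)}\|Z_r\|^2\dd r\).
By \eqref{eq:lip} and Jensen's inequality, \(\Phi\) is Lipschitz for this
seminorm, with a constant independent of \(t\). The discrete Gronwall lemma
gives
\[
\|\mu^N-\nu(\log(N/n))\|_{(t)}
\le C_S\max_{j\le N}\Bigl\|\sum_{n<i\le j}\frac{\xi^i}i\Bigr\|_{(t)}+o(1),
\]
where \(o(1)\) is deterministic and uniform in \(t\). A Hilbert-valued
martingale started at zero, with increments bounded by \(d_i\), ever exceeds
\(x\) in norm with probability at most \(2\exp(-x^2/(2\sum d_i^2))\)
\cite[Theorem~3.5]{Pin}. Here \(\sum d_i^2\le C/n\), which proves (b). For (c),
take i.i.d.\ data with law \(\rho_*\), let \(t\to\infty\), and use
Lemma~\ref{lem:mixing}.
\end{proof}

\subsection{Following a solution of the two-time equation}

In this subsection \(\Phi\) is the stationary response map. We consider
continuous probability-valued pairs on \((-\infty,0]^2\) such that
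\begin{equation}\label{eq:ancient}
\rho(s)=\Phi(\nu(s)),\qquad \nu(s)=\int_0^1\rho(s+\log u)\dd u .
\end{equation}
Every entire solution satisfies \eqref{eq:ancient}, by \eqref{eq:decay} and
boundedness. Such a pair is Lipschitz in \(s\), uniformly in \(t\). Given
\(N\), put \(\rho^i:=\rho(\log(i/N))\) and \(\nu^i:=\nu(\log(i/N))\). Then
\[
\|\nu^i_t-\nu_t^{i-1}\|\le\frac Ci,
\qquad
\Bigl\|\nu^j_t-\frac1j\sum_{i\le j}\rho^i_t\Bigr\|\le\frac{C\log(ej)}j .
\]
If \(p^i_t\) are random probability measures such that the
\(\delta_{X^i_t}-p^i_t\) are martingale differences in \(i\), it follows that
\begin{equation}\label{eq:follow}
\E\|\mu^j_t-\nu_t^j\|\le\frac C{\sqrt j}+\frac1j\sum_{i\le j}\E\|p^i_t-\rho^i_t\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lln}, \textup{(c)}\(\Rightarrow\)\textup{(a)}]
If (a) fails, then after a translation there is an entire solution with
\(4\eps:=\|\nu(0,0)-\rho_*\|>0\). Let \(n=\lceil\delta N\rceil\). Under
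\(\PP\), start the system from \(\pi_N\) at time \(-T\). Under \(\mathbb Q\),
use the same initial law, but give each particle \(i\le n\) the drift
\(b+K\nu^i_t\). By Girsanov's theorem, the relative entropy of \(\mathbb Q\)
with respect to \(\PP\) on \([-T,0]\) is at most \(CnT\).

Let \(p_t^i\) be the \(\mathbb Q\)-law of \(X_t^i\) given all initial positions
and the paths of the predecessors. By \eqref{eq:decay} and Duhamel's formula,
\[
\|p^i_t-\rho^i_t\|\le Ce^{-2c_0(t+T)}
+C\mathbf 1_{\{i>n\}}\int_{-T}^te^{-2c_0(t-r)}\|\mu^{i-1}_r-\nu^i_r\|\dd r .
\]
Set \(u_j:=\sup_{-T\le t\le0}e^{c_0t}\E_{\mathbb Q}\|\mu_t^j-\nu_t^j\|\). For
\(j\ge n\), \eqref{eq:follow} gives
\[
u_j\le C(n^{-1/2}+e^{-c_0T})+C\sum_{n<i\le j}\frac{u_{i-1}}i .
\]
Hence \(u_N\le C\delta^{-C}(n^{-1/2}+e^{-c_0T})\). Take
\(T=C'\log(1/\delta)\) with \(C'\) large. Then \(u_N\le\eps\) for small
\(\delta\) and large \(N\), so the event
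\(\mathcal E=\{\|\mu_0^N-\rho_*\|>\eps\}\) has
\(\mathbb Q(\mathcal E)\ge1/2\). The entropy inequality gives
\(\mathbb Q(\mathcal E)\log(1/\PP(\mathcal E))\le CnT+\log2\). Therefore
\[
\liminf_N\frac1N\log\pi_N(\|\mu^N-\rho_*\|>\eps)\ge-C\delta\log(1/\delta).
\]
Letting \(\delta\to0\) contradicts (c).
\end{proof}

\begin{proof}[Proof of \eqref{eq:failure}]
We first construct an unstable orbit by the Lyapunov--Perron method; compare
\cite[Chapter~5]{Hen}. Since \(\Lambda>1\) and nonzero eigenvalues of \(G\)
vary continuously, we can choose \(\ell>\Lambda\), a point \(z\) with
\(\sigma:=\re z>0\), and an eigenpair \(G(z)\eta=\lambda\eta\) such that
\(a:=\re\lambda-1>(\ell-1)/2\) and \(\re\eta\ne0\). On \((-\infty,0]^2\),
consider the equation
\[
m(s,t)=\eps\re\bigl(e^{zt+(\lambda-1)s}\eta\bigr)
+\int_{-\infty}^s\bigl(e^{(s-r)(\G-\Id)}R(m(r))\bigr)_t\dd r
\]
with the norm \(\sup_{s,t}e^{-\sigma t-as}\|m(s,t)\|\). By \eqref{eq:quad},
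Lemma~\ref{lem:propagator}(i) and \(2a>\ell-1\), the integral has Lipschitz
constant \(O(\eps)\) on a ball of radius \(C\eps\). For small \(\eps\) there is
thus a solution, and \(m(0,0)=\eps\re\eta+O(\eps^2)\ne0\).

The path \(\nu=\rho_*+m\) is a bounded solution of
\(\partial_s\nu=\Phi(\nu)-\nu\). It therefore satisfies \eqref{eq:ancient} with
\(\rho:=\Phi(\nu)\), and in particular it is probability-valued. By
\eqref{eq:lip},
\begin{equation}\label{eq:small-past}
\sup_{s\le0}\|\rho(s,t)-\rho_*\|\le Ce^{\sigma t}.
\end{equation}

Start the system at time \(-T\) from independent positions, with laws
\(\rho^i_{-T}\) for \(n<i\le N\) and arbitrary laws for \(i\le n\), where
\(n\ge1\). Let \(p_t^i=\Law(X_t^i\mid\F_{i-1})\). For \(i>n\),
\(\|p^i_t-\rho_t^i\|\le C\int_{-T}^t\|\mu_r^{i-1}-\nu^i_r\|\dd r\). By
\eqref{eq:follow}, the function
\(v(t):=\max_{j\le N}\sqrt j\,\E\|\mu_t^j-\nu_t^j\|\) satisfies
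\(v(t)\le Cn+C\int_{-T}^t(1+v(r))\dd r\). Hence
\[
\E\|\mu^N_0-\nu(0,0)\|\le Cne^{CT}N^{-1/2}.
\]
Choose \(1=N_0<N_1<\cdots\) such that \(N_{l-1}e^{Cl}N_l^{-1/2}\to0\). For the
system started at time zero, take
\[
\Law(X_0^i)=\rho\bigl(\log(i/N_l),-l\bigr),\qquad N_{l-1}<i\le N_l .
\]
By \eqref{eq:small-past}, these data are admissible with
\(\bar\rho_0=\rho_*\). The preceding estimate, shifted in time, gives
\(\E\|\mu^{N_l}_l-\nu(0,0)\|\to0\). Since \(\nu(0,0)\ne\rho_*\), this proves
\eqref{eq:failure}.
\end{proof}

\section{Upper and lower rates}\label{sec:rates}

In this section, we estimate \(m^N\) for i.i.d.\ data and for the stationary
system. The upper bound follows from concentration. For the lower bounds, we
must show that the nonlinear terms cannot cancel the amplified noise.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Assume the Liouville property. Let \(q\in[1/2,1)\) with \(q>\Lambda\), and let
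\(2\le p<\infty\). Then \(\|m^N\|_p\le CN^{q-1}\) and
\(\|R^N\|_p\le CN^{2q-2}\).
\end{proposition}

\begin{proof}
Fix \(\ell\in(\Lambda,q)\). By Lemmas~\ref{lem:propagator}
and~\ref{lem:attraction}, the \((U_{N,i}\xi^i)_t\) are martingale differences
bounded by \(C(N/i)^\ell\). Burkholder's inequality and \eqref{eq:recursion}
give
\[
N\|m^N\|_p\le CN^q+C\sum_{i\le N}(N/i)^\ell\|R^i\|_p .
\]
By \eqref{eq:quad} and Theorem~\ref{thm:lln}, for \(i\ge2\) and every
\(\eps>0\),
\[
\|R^i\|_p\le C\|m^{i-1}\|_{2p}^2\le C\eps\|m^{i-1}\|_p+C_\eps e^{-c_\eps i}.
\]
We have \(\sum_{i\le N}(N/i)^\ell i^{q-1}\le CN^q\). Hence
\(A_N:=\max_{j\le N}j^{1-q}\|m^j\|_p\) satisfies \(A_N\le C_\eps+C\eps A_N\).
Taking \(\eps\) small proves the first bound for all \(p\), and the second
follows.
\end{proof}

\subsection{Resampling and the lower bounds}

For the rest of this section, the system is stationary and \(\Lambda\ge1/2\).
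Choose \(\omega\), \(\lambda\) and a nonconstant \(\phi\in H^\beta\) such that
\(\re\lambda=\Lambda\) and \(G(\ii\omega)'\phi=\lambda\phi\) in the dual of
\(H_0\). Define
\[
k_T(\mathrm dt):=\frac{e^{-\ii\omega t}\phi}{\sqrt{2\pi T}}\mathbf 1_{[0,T]}(t)\dd t,
\qquad
[Z]:=\limsup_{T\to\infty}\bigl(\Var Z(k_T)\bigr)^{1/2},
\]
and
\[
w_N:=\prod_{j<N}\Bigl(1+\frac\lambda j\Bigr)\sim\frac{N^\lambda}{\Gamma(1+\lambda)} .
\]
Note that \(|k_T|_2\le C\). For bounded \(Z\), Fubini's theorem gives
\((\G Z)(k_T)=\lambda Z(k_T)+O(T^{-1/2})\). Consequently,
\begin{equation}\label{eq:frequency}
[U_{N,i}Z]=\Bigl|\frac{w_N}{w_i}\Bigr|\,[Z],
\qquad
\frac{Nm^N(k_T)}{w_N}=\sum_{i\le N}\frac{(\xi^i+R^i)(k_T)}{w_i}+O_N(T^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:excited}
If \(\|m^i\|_1\to0\), then \([\xi^i]\to[\bar\xi]>0\).
\end{lemma}

\begin{proof}
The convergence follows from Lemma~\ref{lem:corr}(ii). Let \(\psi\) solve
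\((\ii\omega-L)\psi=\phi-\langle\rho_*,\phi\rangle\). It is \(C^2\) and
nonconstant. It\^o's formula for \(e^{-\ii\omega t}\psi(\bar X_t)\) gives
\(2\pi[\bar\xi]^2=\langle\rho_*,|\nabla\psi|^2\rangle>0\).
\end{proof}

Given \(n\), let \((\hat X^i)\) be a copy of the system that has the same first
\(n\) paths and is conditionally independent of \((X^i)\) given \(\F_n\). Put
\(D^j:=m^j-\hat m^j\). For \(j\ge n\), \eqref{eq:recursion} gives
\begin{equation}\label{eq:difference}
jD^j=Q^j+\sum_{n<i\le j}U_{j,i}(R^i-\hat R^i),
\qquad
Q^j:=\sum_{n<i\le j}U_{j,i}(\xi^i-\hat\xi^i).
\end{equation}
By Burkholder's inequality, for every \(\ell>\Lambda\),
\begin{equation}\label{eq:Q}
\|Q^j\|_4\le Cn^{1/2}(j/n)^\ell .
\end{equation}

\begin{proposition}\label{prop:lower}
Assume the Liouville property and \(1/2\le\Lambda<1\). Then
\(\liminf_N[Nm^N/w_N]>0\), and \(\|m^N\|_2\ge cN^{\Lambda-1}(\log N)^{-1/2}\)
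for large \(N\).
\end{proposition}

\begin{proof}
Choose \(\Lambda<\ell<q<(1+\Lambda)/2\). By Proposition~\ref{prop:upper} with
large \(p\), the event \(\M_t(m^{i-1})+\M_t(\hat m^{i-1})>\eps\) has
probability at most \(C_\eps i^{-40}\). Thus \eqref{eq:quad} gives
\[
\|R^i-\hat R^i\|_4\le C\eps\|D^{i-1}\|_4+C_\eps i^{-10}.
\]
We insert this and \eqref{eq:Q} in \eqref{eq:difference}, and absorb the
\(\eps\) term as in Proposition~\ref{prop:upper}. This yields
\(\|D^j\|_4\le Cn^{-1/2}(j/n)^{q-1}\). By Jensen's inequality, \eqref{eq:quad}
and H\"older's inequality, the process
\(R^{i,\perp}:=R^i-\E[R^i\mid\F_n]\) satisfies
\[
\|R^{i,\perp}\|_2\le\|R^i-\hat R^i\|_2\le Ci^{q-1}n^{-1/2}(i/n)^{q-1},
\qquad i>n .
\]

Subtracting the conditional expectation given \(\F_n\) does not increase
variances. In \eqref{eq:frequency}, it removes the terms with \(i\le n\) and
leaves \(\xi^i\) unchanged for \(i>n\). The variables \(\xi^i(k_T)\) are
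orthogonal, and their variances converge as \(T\to\infty\). For large \(n\) and
\(N\ge2n\), Lemmas~\ref{lem:excited} and~\ref{lem:corr}(iii) therefore give
\[
\Bigl[\frac{Nm^N}{w_N}\Bigr]
\ge\Bigl(\sum_{n<i\le2n}\frac{[\xi^i]^2}{|w_i|^2}\Bigr)^{1/2}
-\sum_{i>n}\frac{[R^{i,\perp}]}{|w_i|}
\ge n^{1/2-\Lambda}\bigl(c-Cn^{q-1}\sqrt{\log n}\bigr).
\]
The series converges because \(2q-2-\Lambda<-1\). Fixing \(n\) large proves the
first claim. The second follows from Lemma~\ref{lem:corr}(iii) applied to
\(m^N\).
\end{proof}

\begin{proposition}\label{prop:no-rate}
If \(\Lambda\ge1\), then \(\limsup_NN^\delta\|m^N\|_2=\infty\) for every
\(\delta>0\).
\end{proposition}

\begin{proof}
Suppose that \(\|m^j\|_2\le Cj^{-\delta}\) for all \(j\), where \(0<\delta<1\).
Fix an integer \(A\ge2/\delta\) and a number \(\ell>\Lambda\) with
\(A(\ell-\Lambda)\le\delta/24\). Let \(N=n^A\) with \(n\) large. By
orthogonality, \eqref{eq:frequency}, and Lemmas~\ref{lem:excited}
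and~\ref{lem:corr}(iii),
\begin{equation}\label{eq:Q-lower}
\|Q^N\|_2^2\ge\sum_{n<i\le2n}\|U_{N,i}\xi^i\|_2^2
\ge\frac{c\,n(N/n)^{2\Lambda}}{\log n}.
\end{equation}

The quantity \(\M_t(m^i)+\M_t(\hat m^i)\) is Lipschitz in \((\log i,t)\), with
a deterministic constant. Cover the region \(n\le i\le N\),
\(-\log^2n\le t\le0\) by a net of mesh \(n^{-\delta/5}\) in these variables.
The net has \(O(n^{2\delta/5}\log^3n)\) points. At each of them, the quantity
exceeds \(n^{-\delta/5}\) with probability \(O(n^{-4\delta/5})\). Hence it is
at most \(Cn^{-\delta/5}\) in the whole region, on an event \(\mathcal E\) with
\(\PP(\mathcal E^c)\le Cn^{-\delta/3}\).

Take \(\gamma\) from Lemma~\ref{lem:propagator}(i), and set
\(\|Z\|_*:=\sup_{t\le0}e^{\gamma t}\|\mathbf 1_{\mathcal E}Z_t\|_{L^2(\PP;H)}\).
For this seminorm \(U_{j,i}\) is bounded by \(C(j/i)^\ell\), and
\eqref{eq:quad} gives
\[
\|R^i-\hat R^i\|_*\le Cn^{-\delta/5}\|D^{i-1}\|_*+Ce^{-\gamma\log^2n},
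\qquad n<i\le N.
\]
By \eqref{eq:difference} and \eqref{eq:Q}, the numbers
\(u_j:=n^{-1/2}(j/n)^{-\ell}\|jD^j\|_*\) satisfy
\[
u_j\le C+Cn^{-\delta/5}\sum_{n<i\le j}\frac{u_{i-1}}i .
\]
They are therefore bounded for \(j\le N\), and
\[
\|ND^N-Q^N\|_*\le Cn^{1/2}(N/n)^\ell n^{-\delta/5}\log n .
\]
By \eqref{eq:Q} and H\"older's inequality,
\(\|\mathbf 1_{\mathcal E^c}Q_0^N\|_{L^2}\le Cn^{1/2}(N/n)^\ell n^{-\delta/12}\).
By the choice of \(\ell\) and \eqref{eq:Q-lower}, both errors are
\(o(\|Q^N\|_2)\). Since \(\Lambda\ge1\), we obtain
\(\|D^N\|_2\ge c(n\log n)^{-1/2}\). But \(\|D^N\|_2\le CN^{-\delta}\le Cn^{-2}\),
which is a contradiction.
\end{proof}

\section{Gaussian limits and proofs of the fluctuation theorems}\label{sec:limits}

In this section, we identify the limit laws. For \(\Lambda\le1/2\), the
Gaussian law comes from averaging over particles. For \(\Lambda>1/2\), it comes
from averaging the first particles over a long time.

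\subsection{The diffusive regime}

\begin{lemma}\label{lem:mclt}
Assume the Liouville property. Let \(k_{N,i}\) be real observables with
\(\sum_{i\le N}|k_{N,i}|_2^2\le C\) and \(\max_i|k_{N,i}|_2\to0\). Then
\[
\E\exp\Bigl(\ii\sum_{i\le N}\xi^i(k_{N,i})\Bigr)
-\exp\Bigl(-\frac12\sum_{i\le N}\E\,\bar\xi(k_{N,i})^2\Bigr)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corr}(i),
\(\sum_i\E\,\xi^i(k_{N,i})^4\le C\sum_i|k_{N,i}|_2^4\to0\), which gives the
Lindeberg condition. By Lemma~\ref{lem:corr}(ii) and \(\|m^i\|_1\to0\), the sum
of the conditional variances differs from \(\sum_i\E\,\bar\xi(k_{N,i})^2\) by
\(o(1)\) in \(L^1\). The martingale central limit theorem
\cite[Corollary~3.1]{HH} applies along every subsequence on which this
deterministic sum converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose that \(\bar\rho_t\to\rho_*\), which in cases (i) and (ii) follows from
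Lemma~\ref{lem:attraction}. Letting \(t\to\infty\) in Lemma~\ref{lem:mixing}
shows that \(e_N\) is at least the stationary value of \(\|m^N\|_2\). Thus (ii)
follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}, and (iii)
follows from Proposition~\ref{prop:no-rate}.

For (i), fix \(\ell\in(\Lambda,1/2)\). Proposition~\ref{prop:upper} with
\(q=1/2\) gives \(e_N\le CN^{-1/2}\) and
\[
N^{-1/2}\sum_{i\le N}\|U_{N,i}R^i\|_2\le CN^{\ell-1/2}\longrightarrow0 .
\]
Let the times \(t_a\) depend arbitrarily on \(N\), and define \(k_{N,i}\) by
\[
Z(k_{N,i})=N^{-1/2}\sum_a\langle(U_{N,i}Z)_{t_a},\varphi_a\rangle .
\]
Lemma~\ref{lem:propagator}(ii) with \(p=\infty\) gives
\(|k_{N,i}|_2\le|k_{N,i}|_1\le CN^{-1/2}(N/i)^\ell\), so Lemma~\ref{lem:mclt}
applies. In the variance we may replace \(U_{N,i}\) by \((i/N)^{-\G}\), at a
cost \(O(N^{2\ell-1})\). The map \(u\mapsto u^{-\G}\) is norm continuous and
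bounded by \(Cu^{-\ell}\). The resulting Riemann sums therefore converge to
\eqref{eq:Y}, uniformly in the times. This proves \(\sqrt N\,m^N\approx Y\).

Finally, take \(t=r=1\) and a nonconstant \(\varphi=\psi\) in \eqref{eq:Y}. The
integrand is then nonnegative, continuous, and positive at \(u=1\). Hence
\(Y_1\) is not degenerate, and \(e_N\ge cN^{-1/2}\).
\end{proof}

\subsection{The anomalous regimes}

We now work under the hypotheses of Theorem~\ref{thm:anomalous}. The set
\(\Omega\) is compact because \(G(\ii\omega)\to0\) at infinity. It is discrete
by Assumption~B, and hence finite. For a bounded continuous stationary process
\(Z\) with exponentially decaying covariances, define the spectral density
\[
F_Z(\omega;\varphi,\psi):=\frac1{2\pi}\int_\R e^{-\ii\omega t}
\Cov\bigl(\langle Z_t,\varphi\rangle,\langle Z_0,\psi\rangle\bigr)\dd t .
\]
For \(\omega\in\Omega\), put
\(F_Z^\omega(\varphi,\psi):=F_Z(\omega;P(\omega)'\varphi,P(\omega)'\psi)\), and
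let \(w_N^\omega\) be the product \(w_N\) with \(\lambda=\lambda(\omega)\).

\begin{lemma}\label{lem:laplace}
Let \(s=\log(N/i)\). The observable \(k\) defined by
\(Z(k)=\langle(U_{N,i}Z)_t,\varphi\rangle\) satisfies
\begin{equation}\label{eq:kernel}
|k|_2\le Ce^{\Lambda s}(1+s)^{-1/4},\qquad
|k|_\infty\le Ce^{\Lambda s}(1+s)^{-1/2}.
\end{equation}
For fixed \(Z\) as above and \(s\to\infty\), uniformly in \(i\) and \(\tau\),
\begin{multline}\label{eq:laplace}
\Cov\bigl(\langle(U_{N,i}Z)_\tau,\varphi\rangle,\langle(U_{N,i}Z)_0,\psi\rangle\bigr)\\
=\sum_{\omega\in\Omega}\Bigl|\frac{w^\omega_N}{w^\omega_i}\Bigr|^2
\sqrt{\frac\pi{a_\omega s}}\;e^{\ii\omega\tau-\tau^2/(4a_\omega s)}
F_Z^\omega(\varphi,\psi)+o\bigl(e^{2\Lambda s}s^{-1/2}\bigr).
\end{multline}
\end{lemma}

\begin{proof}
The symbol of \(U_{N,i}\) is
\(\widehat U(x)=\prod_{j=i}^{N-1}(\Id+G(\ii x)/j)\). By the compactness
argument of Lemma~\ref{lem:propagator}, it is \(O(e^{(\Lambda-c)s})\) outside a
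small neighborhood of \(\Omega\). For \(x\) near \(\omega\in\Omega\), we apply
the same argument to \(G(\ii x)(\Id-P(x))\). Together with
\(\sum_{j=i}^{N-1}(j+\lambda)^{-1}=s+O(1)\), it gives
\begin{equation}\label{eq:symbol}
\widehat U(x)=\frac{w_N^\omega}{w_i^\omega}\,
e^{s(\lambda(x)-\lambda(\omega))+O(|x-\omega|)}P(x)+O(e^{(\Lambda-c)s}).
\end{equation}
Here \(\re\lambda(x)=\Lambda-\frac12a_\omega(x-\omega)^2+O(|x-\omega|^3)\).

Write \(U_{N,i}=\Id+h\G+U^\circ\), where \(h=\sum_{j=i}^{N-1}1/j\le1+s\). The
first two terms contribute \(O(1+s)\) to \(|k|_1\). The symbol of \(U^\circ\)
is bounded by \(h^2\|G\|^2e^{h\|G\|}\), which is at most
\(Ce^{\Lambda s/2}x^{-2}\) for large \(|x|\). By \eqref{eq:symbol}, its \(L^2\)
and \(L^1\) norms are therefore bounded by the two right sides in
\eqref{eq:kernel}. We apply its transpose to \(\varphi\). Plancherel's theorem
and Fourier inversion then prove \eqref{eq:kernel}.

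The covariance in \eqref{eq:laplace} equals
\(\int e^{\ii x\tau}F_Z(x;\widehat U(x)'\varphi,\widehat U(x)'\psi)\dd x\).
The form \(F_Z\) is norm continuous. Its norm is integrable, since its trace
integrates to the variance of \(Z_0\). The error terms above thus contribute
\(O(e^{(2\Lambda-c)s})\). In the main terms, substitute \(x=\omega+y/\sqrt s\).
The factor multiplying \(e^{\ii x\tau}\), after normalization, converges in
\(L^1(\mathrm dy)\) to \(e^{-a_\omega y^2}F_Z^\omega(\varphi,\psi)\). This
gives \eqref{eq:laplace}, uniformly in \(\tau\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anomalous}]
Fix \(q\in(\Lambda,(1+\Lambda)/2)\). Let the times \(t_a\) depend arbitrarily
on \(N\), and define \(k_{N,i}\) by
\[
Z(k_{N,i})=(N\sigma_N)^{-1}\sum_a\langle(U_{N,i}Z)_{t_a},\varphi_a\rangle .
\]
By \eqref{eq:recursion}, the variable under study is the centered version of
\begin{equation}\label{eq:split}
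nm^n(k_{N,n})+\sum_{n<i\le N}(\xi^i+R^i)(k_{N,i}),
\end{equation}
for any \(n\le N\). Lemma~\ref{lem:corr} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:terms}
\Var\xi^i(k)\le C|k|_2^2,\qquad
\bigl(\Var R^i(k)\bigr)^{1/2}\le Ci^{2q-2}\sqrt{\log(ei)}\,|k|_2 .
\end{equation}

\smallskip
\noindent\emph{The case \(\Lambda=1/2\).}
Take \(n=0\), and put \(s_i=\log(N/i)\). By \eqref{eq:kernel},
\[
|k_{N,i}|_2^2\le\frac C{i\sqrt{(1+s_i)\log N}} .
\]
The hypotheses of Lemma~\ref{lem:mclt} therefore hold. Since \(q<3/4\),
\eqref{eq:terms} shows that the centered remainders sum to
\(O((\log N)^{-1/4})\) in \(L^2\). We apply \eqref{eq:laplace} with
\(Z=\bar\xi\). The indices with \(i\) or \(s_i\) bounded contribute \(o(1)\),
and \(|w^\omega_N/w^\omega_i|^2\sim N/i\) as \(i\to\infty\). A Riemann sum in
\(v=s_i/\log N\) gives, uniformly in \(\tau\),
\[
\sum_{i\le N/2}\frac{e^{-\tau^2/(4a_\omega s_i)}}{i\sqrt{s_i\log N}}
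=\Psi\Bigl(\frac{\tau^2}{4a_\omega\log N}\Bigr)+o(1).
\]
This proves \eqref{eq:Z} with
\(\Sigma_\omega=\sqrt{\pi/a_\omega}\,F^\omega_{\bar\xi}\). If
\(\phi:=P(\omega)'\varphi\) is nonzero, it is an eigenvector of
\(G(\ii\omega)'\). Then
\(F^\omega_{\bar\xi}(\varphi,\varphi)=[\bar\xi]^2>0\) by
Lemma~\ref{lem:excited}.

\smallskip
\noindent\emph{The case \(\Lambda>1/2\).}
Since \(\log N\le(1+\log(N/i))\log(ei)\), \eqref{eq:kernel} gives
\(|k_{N,i}|_2\le Ci^{-\Lambda}(\log(ei))^{1/4}\). By \eqref{eq:terms} and
orthogonality, the sum in \eqref{eq:split} has standard deviation at most
\[
\eps_n:=C\Bigl(\sum_{i>n}i^{-2\Lambda}\log(ei)\Bigr)^{1/2}
+C\sum_{i>n}i^{2q-2-\Lambda}\log(ei),
\]
and \(\eps_n\to0\).

Now fix \(n\ge1\). We have \(|k_{N,n}|_2\le C_n\) and
\(|k_{N,n}|_\infty\le C_n(\log N)^{-1/4}\). By Lemma~\ref{lem:corr}(i), all
cumulants of order at least three of \(nm^n(k_{N,n})\) tend to zero. After
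centering, this variable is thus asymptotically Gaussian. By
\eqref{eq:laplace}, its variance is given up to \(o(1)\) by \eqref{eq:Z}, with
\(\Sigma_\omega\) replaced by
\[
\Sigma^n_\omega:=\sqrt{\frac\pi{a_\omega}}\;
\frac{n^2F^\omega_{m^n}}{|\Gamma(1+\lambda(\omega))\,w_n^\omega|^2}.
\]
If \(\phi=P(\omega)'\varphi\) is nonzero, then
\(\Sigma^n_\omega(\varphi,\varphi)\) is a fixed positive multiple of
\([nm^n/w_n]^2\). By \eqref{eq:frequency} and \eqref{eq:terms},
\([jm^j/w_j-nm^n/w_n]\le C\eps_n\) for \(j\ge n\). Hence
\(\Sigma^n_\omega(\varphi,\varphi)\) converges, and the limit is positive by
Proposition~\ref{prop:lower}. Polarization defines
\(\Sigma_\omega=\lim_n\Sigma_\omega^n\). We conclude by letting \(N\to\infty\)
and then \(n\to\infty\).
\end{proof}

\section{The Liouville property for convolution kernels}\label{sec:conv}

In this section, we prove Theorem~\ref{thm:convolution} and
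Corollary~\ref{cor:KS}. Densities are taken with respect to the uniform
probability measure. We write
\(\hat\rho_k:=\langle\rho,e^{-\ii k\cdot x}\rangle\) and
\(\mathcal I(\rho):=\int|\nabla\rho|^2/\rho\).

\begin{lemma}\label{lem:fisher}
For every smooth positive probability density \(\rho\) and every \(k\ne0\),
\[
\mathcal I(\rho)\ge|k|^2\bigl(2|\hat\rho_k|^2+\tfrac12|\hat\rho_k|^4\bigr).
\]
\end{lemma}

\begin{proof}
In the formula \(\mathcal I(\rho)=\sup_v\int(2\nabla\cdot v-|v|^2)\rho\),
restrict to the fields \(v=kf(k\cdot x)\). This reduces the claim to the law of
\(k\cdot x\), that is, to \(d=k=1\). Write \(\sqrt\rho=\sum_na_ne^{\ii nx}\)
and \(u=\sum_{n\ne0}|a_n|^2\), so that \(\mathcal I(\rho)\ge4u\). Since
\(|a_{-n}|=|a_n|\),
\[
|\hat\rho_1|\le2\sum_{n\ge0}|a_n||a_{n+1}|\le2\sqrt{(1-u/2)\,u/2}.
\]
Thus \(2u\ge|\hat\rho_1|^2+u^2\ge|\hat\rho_1|^2+\frac14|\hat\rho_1|^4\).
\end{proof}

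\begin{proof}[Proof of Theorem~\ref{thm:convolution}]
The operator \(G(\ii\omega)\) is diagonal in the Fourier basis, with
eigenvalues
\begin{equation}\label{eq:eigen}
\lambda_k(\omega)=\frac{g_k}{1+2\ii(\omega+k\cdot K_0)/|k|^2}.
\end{equation}
As \(\omega\) varies, \(\lambda_k\) runs along the circle with diameter
\([0,g_k]\). The largest real part on this circle is \(\Lambda_k\), which
proves the first claim.

Let \((\rho,\nu)\) be an entire solution. The densities \(\rho(s,t)\) are
uniformly smooth and bounded below. Thus \(\mathcal I=\mathcal I(\rho)\) and
the following functions of \((s,t)\) are nonnegative and bounded:
\[
\mathcal H:=2\int\rho\log\rho,\qquad
\mathcal Q:=\frac12\sum_{k\ne0}|k|^2|g_k||\hat\nu_k|^2,\qquad
\mathcal J:=\sum_{k\ne0}|k|^2\Lambda_k|\hat\rho_k|^2 .
\]
The two equations in \eqref{eq:two-time} give
\begin{align}
\partial_t\mathcal H&=-\mathcal I
+\sum_{k\ne0}|k|^2\re\bigl(g_k\hat\nu_k\overline{\hat\rho_k}\bigr),\label{eq:entropy}\\
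\partial_s\mathcal Q&=-2\mathcal Q
+\sum_{k\ne0}|k|^2|g_k|\re\bigl(\hat\nu_k\overline{\hat\rho_k}\bigr).\notag
\end{align}
We add these identities. Since \(\bigl|g_k+|g_k|\bigr|^2=4|g_k|\Lambda_k\), the
Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:divergence}
\partial_t\mathcal H+\partial_s\mathcal Q\le-\mathcal D,
\qquad
\mathcal D:=(\mathcal I-\mathcal J)+\bigl(\sqrt{2\mathcal Q}-\sqrt{\mathcal J}\bigr)^2 .
\end{equation}

Multiply the inequality of Lemma~\ref{lem:fisher} by \(\Lambda_k/2\) and sum
over \(k\). Using \(\frac12\sum_k\Lambda_k\le1\) and
\(\sum_k|k|^2\Lambda_k<\infty\), we get
\[
\mathcal I-\mathcal J\ge\frac14\sum_{k\ne0}|k|^2\Lambda_k|\hat\rho_k|^4\ge c\mathcal J^2 .
\]
Both \(\mathcal I\) and \(\mathcal Q\) are at most \(\mathcal J+\mathcal D\),
and \(\mathcal H\le C\mathcal I\) by the logarithmic Sobolev inequality on the
torus. Since \(\mathcal D\) is bounded, it follows that
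\((\mathcal H+\mathcal Q)^2\le C\mathcal D\).

Test \eqref{eq:divergence} with \(\chi^2\), where \(\chi\ge0\) is Lipschitz and
compactly supported in \(\R^2\). Integration by parts gives
\[
\iint(\mathcal H+\mathcal Q)^2\chi^2\le C\iint(\mathcal H+\mathcal Q)\chi|\nabla\chi|,
\quad\text{and hence}\quad
\iint(\mathcal H+\mathcal Q)^2\chi^2\le C\iint|\nabla\chi|^2 .
\]
Let \(\chi\) equal \(1\) on the disc of radius \(r\), vanish outside the disc
of radius \(r^2\), and be affine in the logarithm of the radius in between. The
right side is then \(C/\log r\), which tends to zero. Therefore
\(\mathcal H\equiv0\) and \(\rho\equiv\rho_*\). By \eqref{eq:ancient}, also
\(\nu\equiv\rho_*\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
Here \(g_{\pm1}=\kappa e^{\pm\ii\alpha}\), and all other \(g_k\) vanish. Hence
\(\Lambda=\frac12\sum_k\Lambda_k=\kappa\cos^2(\alpha/2)\).
Theorems~\ref{thm:lln} and~\ref{thm:convolution} give the stated equivalence.

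With \(2\omega=\tan\theta\), \eqref{eq:eigen} gives
\(\re\lambda_{\pm1}=\frac\kappa2(\cos\alpha+\cos(2\theta\mp\alpha))\). Thus
\(\Omega=\{\pm\frac12\tan(\alpha/2)\}\) and
\(a_\omega=8\kappa\cos^4(\alpha/2)\). For \(\alpha\ne0\) the critical
eigenvalues are simple, and for \(\alpha=0\) we have
\(\lambda_1\equiv\lambda_{-1}\). Assumption~B holds in both cases. The law
\(\pi_N\) is unique, hence invariant under rotations, so \(\E\mu^N=\rho_*\).
Theorems~\ref{thm:rate} and~\ref{thm:anomalous} now give the three fluctuation
regimes.

Finally, take \(\nu=\rho=\bar\rho\) in \eqref{eq:entropy}. By
Lemma~\ref{lem:fisher},
\[
\partial_t\mathcal H=-\mathcal I+2\kappa\cos\alpha\,|\hat\rho_1|^2
\le-\bigl(1-(\kappa\cos\alpha)_+\bigr)\mathcal I .
\]
If \(\kappa\cos\alpha<1\), the logarithmic Sobolev inequality gives exponential
decay of \(\mathcal H\). The decay is uniform in \(\bar\rho_0\), because
\(\mathcal H\) is uniformly bounded at time \(1\).
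\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AK}
K.~B. Athreya and S.~Karlin.
Embedding of urn schemes into continuous time Markov branching processes and
related limit theorems.
\emph{Ann. Math. Statist.} 39 (1968), 1801--1817.

\bibitem{Ben}
M.~Bena\"im.
Dynamics of stochastic approximation algorithms.
In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709,
Springer, 1999, 1--68.

\bibitem{BLR}
M.~Bena\"im, M.~Ledoux and O.~Raimond.
Self-interacting diffusions.
\emph{Probab. Theory Related Fields} 122 (2002), 1--41.

\bibitem{BD}
A.~Bernou and M.~Duerinckx.
Uniform-in-time estimates on the size of chaos for interacting Brownian
particles. Preprint, 2024.

\bibitem{BS}
S.~Bourguin and K.~Spiliopoulos.
Uniform-in-time quantitative fluctuations of large scale interacting particle
systems. arXiv:2605.03057.

\bibitem{Dei}
R.~J. Deissler.
Noise-sustained structure, intermittency, and the Ginzburg--Landau equation.
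\emph{J. Stat. Phys.} 40 (1985), 371--395.

\bibitem{DT}
F.~Delarue and A.~Tse.
Uniform in time weak propagation of chaos on the torus.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025).

\bibitem{DD}
P.~Del Moral and A.~Doucet.
Interacting Markov chain Monte Carlo methods for solving nonlinear
measure-valued equations.
\emph{Ann. Appl. Probab.} 20 (2010), 593--639.

\bibitem{DJL}
K.~Du, Y.~Jiang and X.~Li.
Sequential propagation of chaos. arXiv:2301.09913.

\bibitem{HH}
P.~Hall and C.~C. Heyde.
\emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Hen}
D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}.
Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Jan}
S.~Janson.
Functional limit theorems for multitype branching processes and generalized
P\'olya urns.
\emph{Stochastic Process. Appl.} 110 (2004), 177--245.

\bibitem{LL}
D.~Lacker and L.~Le Flem.
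Sharp uniform-in-time propagation of chaos.
\emph{Probab. Theory Related Fields} 187 (2023), 443--480.

\bibitem{LS}
E.~Lu\c con and W.~Stannat.
Transition from Gaussian to non-Gaussian fluctuations for mean-field diffusions
in spatial interaction.
\emph{Ann. Appl. Probab.} 26 (2016), 3840--3909.

\bibitem{Pem}
R.~Pemantle.
Nonconvergence to unstable points in urn models and stochastic approximations.
\emph{Ann. Probab.} 18 (1990), 698--712.

\bibitem{Pin}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{SY}
M.~Shkolnikov and L.~C. Yeung.
Universal central limit theorem for non-exchangeable interacting diffusions.
arXiv:2607.07598.

\bibitem{WZ1}
Z.~Wang and X.~Zhao.
Quantitative convergence for sequential interacting diffusions via incremental
relative entropy. arXiv:2602.01641.

\bibitem{WZ2}
Z.~Wang and X.~Zhao.
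A logarithmic fluctuation hierarchy for sequential interacting diffusions.
arXiv:2607.22470.

\bibitem{ZFGL}
C.~Zankoc, D.~Fanelli, F.~Ginelli and R.~Livi.
Desynchronization and pattern formation in a noisy feedforward oscillators
network. arXiv:1810.01933.

\end{thebibliography}

\end{document}
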